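\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\Ext}{\mathsf E}
\newcommand{\hh}{\mathsf h}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Sharp Interface Limit for a Mass-Conserving Navier--Stokes/Allen--Cahn System with Triple Junctions and Different Viscosities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We identify the sharp interface limit of a mass-conserving Navier--Stokes/Allen--Cahn system for any number of fluids on the two-dimensional torus, with a general multi-well potential and arbitrary viscosities. In the limit, a network of interfaces moves by convective volume-preserving curvature flow, satisfies Herring's law at its triple junctions, and drives a multi-phase Navier--Stokes flow by surface tension. If the initial data and their energies converge, then weak solutions and their energies converge for as long as the limit system has a strong solution. We also construct such strong solutions. The proof is a relative energy argument that allows the velocity gradient to be unbounded at the junctions. It rests on the observation that Herring's law makes the viscosity monotone along a smooth vector field.
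\end{abstract}

\section{Introduction and Main Result}

When three immiscible fluids are in contact, their interfaces meet at triple junctions, at angles dictated by the surface tensions. A sharp interface model has to track the junctions and impose this law. A diffuse interface model uses a vector-valued order parameter with transition layers of width $\eps>0$, and contains no junction condition at all. This makes it convenient for computing compound drops, liquid lenses and foams. It also makes it hard to justify. The limit $\eps\to0$ has to recover the junction law, and near a junction neither a one-dimensional profile nor a smooth limit velocity is available.

We study the following system for $N\ge2$ fluids in $\T\times(0,T)$, where $\T=\R^2/\mathbb Z^2$:
\begin{align}
\partial_tv_\eps+v_\eps\cdot\nabla v_\eps-\Div(2\nu(c_\eps)Dv_\eps)+\nabla p_\eps&=-\eps\Div(\nabla c_\eps^T\nabla c_\eps),\qquad \Div v_\eps=0,\label{NS}\\
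\dot c_\eps:=\partial_tc_\eps+v_\eps\cdot\nabla c_\eps&=\Delta c_\eps-\frac{\nabla W(c_\eps)}{\eps^2}+\fint_{\T}\frac{\nabla W(c_\eps)}{\eps^2}\,dx,\label{AC}\\
(v_\eps,c_\eps)|_{t=0}&=(v_{0,\eps},c_{0,\eps}).\label{IC}
\end{align}
Here $v_\eps$ is the velocity, $Dv_\eps$ its symmetric gradient, $p_\eps$ the pressure, and $c_\eps\in\R^{N-1}$ the order parameter. The mean value in \eqref{AC} keeps $\int c_\eps\,dx$ constant. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $W\in C^2(\R^{N-1})$ is nonnegative and vanishes exactly at $N$ affinely independent points $a_1,\dots,a_N$. For some $s\ge2$ and all large $|z|$ we have $C^{-1}|z|^s\le W(z)\le C|z|^s$ and $|\nabla W(z)|\le C|z|^{s-1}$.
\item[(A2)] The surface tensions
\[
\sigma_{ij}=\inf\Big\{\int_0^1\sqrt{2W(z)}\,|z'|: z(0)=a_i,\ z(1)=a_j\Big\}
\]
are the edge lengths $|P_i-P_j|$ of a nondegenerate simplex in $\R^{N-1}$.
\item[(A3)] $\nu$ is continuous and $0<\nu_*\le\nu\le\nu^*<\infty$. We put $\nu_i=\nu(a_i)$.
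\end{itemize}
Condition (A2) is the admissibility condition of \cite{FHLS}. For three fluids it is the strict triangle inequality, which excludes total spreading, and for any $N$ it holds if the tensions are equal.

Let $e_\eps(c)=\frac\eps2|\nabla c|^2+\frac1\eps W(c)$ and $E_\eps(c)=\int e_\eps(c)\,dx$. A \emph{weak solution} is a weakly continuous distributional solution with $v_\eps\in L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1)$ and $c_\eps\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)$ such that, for all $t$,
\begin{equation}\label{EI}
\tfrac12\|v_\eps(t)\|_{L^2}^2+E_\eps(c_\eps(t))+\int_0^t\!\!\int\big(2\nu(c_\eps)|Dv_\eps|^2+\eps|\dot c_\eps|^2\big)\le\tfrac12\|v_{0,\eps}\|_{L^2}^2+E_\eps(c_{0,\eps}).
\end{equation}
Such solutions are obtained by the usual Galerkin method.

In the limit system, fluid $i$ fills an open set $\Omega_i(t)$ and has a common boundary $\Gamma_{ij}(t)$ with fluid $j$. Let $\bar n_{ij}$ be the normal pointing into $\Omega_j(t)$, and let $V_{ij}$ and $\kappa_{ij}$ be the normal velocity and the curvature with respect to it. The system reads
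\begin{alignat}{2}
\partial_tw+w\cdot\nabla w-\nu_i\Delta w+\nabla p=0,\quad\Div w&=0&\quad&\text{in }\Omega_i(t),\label{L1}\\
[w]=0,\qquad[2\bar\nu Dw-pI]\bar n_{ij}&=-\sigma_{ij}\kappa_{ij}\bar n_{ij}&&\text{on }\Gamma_{ij}(t),\label{L2}\\
V_{ij}-w\cdot\bar n_{ij}&=\kappa_{ij}+(\bar\lambda_i-\bar\lambda_j)/\sigma_{ij}&&\text{on }\Gamma_{ij}(t),\label{L3}\\
\sigma_{ij}\bar n_{ij}+\sigma_{jk}\bar n_{jk}+\sigma_{ki}\bar n_{ki}&=0&&\text{at junctions},\label{L4}\\
\tfrac d{dt}|\Omega_i(t)|&=0.\label{L5}
\end{alignat}
Here $\bar\chi_i=1_{\Omega_i}$ and $\bar\nu=\sum_i\nu_i\bar\chi_i$. The bracket denotes the jump in the direction of $\bar n_{ij}$, and the $\bar\lambda_i(t)$ are the multipliers for \eqref{L5}. Equation \eqref{L4} is Herring's law. The interfacial energy is $E(t)=\sum_{i<j}\sigma_{ij}\Ha(\Gamma_{ij}(t))$.

For $N=2$ this limit was established by Abels and Mumtaz \cite{AM} in bounded planar domains, for short times and for data close to a high-order asymptotic expansion. Their proof builds on Chen, Hilhorst and Logak \cite{CHL} and on Abels and Fei \cite{AF}. Without the mass constraint, the expansion method was extended to three dimensions in \cite{AFLM}. Equal viscosities were treated by relative energies in \cite{HLi}, and with vanishing mobility in \cite{AFM}. Liu and Tonegawa \cite{LiT} proved global convergence to a varifold solution in two dimensions. All these results concern two fluids.

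For $N\ge3$, the published results that we know of concern the Allen--Cahn system without a fluid. Bronsard and Reitich \cite{BR} derived the junction law formally. Laux and Simon \cite{LS} proved convergence under the hypothesis that the energies converge. Fischer and Marveggio \cite{FM} removed this hypothesis for a special class of potentials, as long as the limit flow is smooth. Laux and Takasao \cite{LT} obtained a Brakke flow for a specially designed, weakly coupled potential. For the planar limit measures under general potentials see \cite{Be,DFWW}.

Our main result is, to our knowledge, the first rigorous sharp interface limit for fluids with triple junctions. Strong solutions are defined in Section~\ref{sec:net}.

\begin{thm}\label{main}
Assume (A1)--(A3). Let $(w,\Omega_1,\dots,\Omega_N)$ be a strong solution of \eqref{L1}--\eqref{L5} on $[0,T]$, and put $\bar c=\sum_i\bar\chi_ia_i$. Let $(v_\eps,c_\eps)$ be weak solutions of \eqref{NS}--\eqref{IC} such that
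\begin{equation}\label{data}
v_{0,\eps}\to w(0),\quad c_{0,\eps}\to\bar c(0)\quad\text{in }L^2(\T),\qquad E_\eps(c_{0,\eps})\to E(0).
\end{equation}
Then $v_\eps\to w$ in $L^2(0,T;H^1)$, and
\[
\sup_{0\le t\le T}\Big(\|v_\eps(t)-w(t)\|_{L^2}+\|c_\eps(t)-\bar c(t)\|_{L^2}+|E_\eps(c_\eps(t))-E(t)|\Big)\to0\qquad\text{as }\eps\to0.
\]
\end{thm}

The next theorem supplies strong solutions, for all viscosities. The reference partitions in its statement are the smooth networks that satisfy \eqref{L4} and are straight near their junctions.

\begin{thm}\label{exist}
For every reference partition and every $w_0\in H^1_\sigma(\T)$ there are $T>0$ and a solution of \eqref{L1}--\eqref{L5} that is strong on $[t_0,T]$ for every $t_0\in(0,T)$ and attains these data in $C^1\times L^2$ as $t\to0$. In particular, the initial values of strong solutions are dense in $C^1\times L^2$ among all pairs of a $C^1$ network satisfying \eqref{L4} and a solenoidal velocity.
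\end{thm}

\begin{rem}
The recovery sequences of Baldo \cite{Ba} satisfy \eqref{data}. We do not assume that the transition profiles are unique or stable, that a junction profile exists, or that the viscosities are close to each other. On the other hand, Theorem~\ref{main} gives no rate, and it does not cover walls, three dimensions, or times after a change of topology.
\end{rem}

We first let $\eps\to0$ and then compare the limit with the strong solution. The comparison uses the relative energy of Fischer and Hensel \cite{FH} and the gradient flow calibrations of Fischer, Hensel, Laux and Simon \cite{FHLS}. As in \cite{FH,HLa}, energy that is not carried by the phase boundaries is counted as part of the error. For a general potential, equipartition of energy is not available, and Lemma~\ref{alg} takes its place.

The main difficulty comes from the viscosities. If the interface is displaced by $h$, the relative energy is of order $h^2$, but the mismatch of the viscous stresses contributes a term of order $h$. For smooth two-phase flows, \cite{FH} removes this term with an explicit corrector built from the jump of $\nabla w$. At a junction $\nabla w$ has to be expected to blow up, and that construction is not available. We instead define the comparison velocity by a Stokes problem with the viscosity of the \emph{weak} limit, and we estimate it by duality. The key observation is that \eqref{L4} makes $\bar\nu$ monotone along a smooth vector field, whatever the $\nu_i$ are. Savar\'e's translation method \cite{Sa} then yields endpoint estimates that lose only one logarithm. Osgood's lemma tolerates this loss, as it does in \cite{FH}.

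The paper is organized as follows. Section~\ref{sec:pre} introduces strong solutions and proves the estimates for the Stokes system. Section~\ref{sec:cal} constructs a calibration under the low regularity available at the junctions. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and Theorem~\ref{exist} in the appendix.

\section{Preliminaries}\label{sec:pre}

We identify $\R^2$ with $\mathbb C$ and write $a^\perp=\mathrm ia$, $(\nabla\eta)a=(a\cdot\nabla)\eta$, $[M]_h=\{\dist(\cdot,M)<h\}$ and $L(h)=\log(1/h)$. The subscript $\sigma$ marks spaces of solenoidal fields. On the torus these satisfy $\|\nabla u\|_{L^2}^2=2\|Du\|_{L^2}^2$. Constants may depend on $W$, $\nu$ and the strong solution, but not on $t\in[0,T]$.

\subsection{Networks and Strong Solutions}\label{sec:net}

A \emph{reference partition} consists of disjoint nonempty open sets $\Omega_1^*,\dots,\Omega_N^*$ whose complement $\Gamma^*$ is a finite union of smooth embedded closed curves and compact arcs, called edges. Each edge separates two different phases. Edges meet only at their endpoints, called junctions. Exactly three edges end at each junction. They are straight near it and satisfy \eqref{L4}. Function spaces on $\Gamma^*$ are understood edge by edge.

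\begin{defn}\label{strong}
A solution of \eqref{L1}--\eqref{L5} on $[0,T]$ is \emph{strong} if the following holds for some reference partition and some $q>2$.
\begin{itemize}
\item[(i)] $\Omega_i(t)=X_t(\Omega_i^*)$, where the $X_t$ are orientation-preserving $C^1$ diffeomorphisms of $\T$, continuous in $t$ with values in $C^1$, and $\gamma:=X|_{\Gamma^*}\in C^1([0,T];W^{2,q}(\Gamma^*))$.
\item[(ii)] $w\in L^\infty(0,T;W^{1,q}_\sigma)\cap W^{1,\infty}(0,T;L^q)$.
\item[(iii)] \eqref{L1}--\eqref{L2} hold in the weak sense: for a.e.\ $t$ and all $\phi\in H^1_\sigma$,
\begin{equation}\label{weakw}
\int(\partial_tw+w\cdot\nabla w)\cdot\phi+2\bar\nu Dw:D\phi\,dx=\sum_{i<j}\int_{\Gamma_{ij}(t)}\sigma_{ij}\kappa_{ij}\,\bar n_{ij}\cdot\phi\,d\Ha.
\end{equation}
\end{itemize}
\end{defn}

We take the sets $\Gamma_{ij}(t)$ to be closed and call their union $\Gamma(t)$. We normalize $\sum_i\bar\lambda_i=0$, so that the multipliers are bounded by \eqref{L3}. Let $d_{ij}$ be the distance to $\Gamma_{ij}(t)$ and $r$ the distance to the set of junctions, both truncated at $1$. Testing \eqref{weakw} with $w$ and using \eqref{L3}--\eqref{L5} gives
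\begin{equation}\label{EE}
\frac d{dt}\Big(\tfrac12\|w\|_{L^2}^2+E\Big)=-\int2\bar\nu|Dw|^2dx-\sum_{i<j}\int_{\Gamma_{ij}}\sigma_{ij}(V_{ij}-w\cdot\bar n_{ij})^2d\Ha.
\end{equation}

At a junction we sometimes number the edges by $k=1,2,3$ and write $\sigma_k$ for their tensions and $\tau_k$ for their outgoing unit tangents. Then \eqref{L4} reads $\sum_k\sigma_k\tau_k=0$. By the strict triangle inequality, any two of the $\tau_k$ are linearly independent and all three angles are less than $\pi$. Since both $\Gamma^*$ and $\Gamma(t)$ satisfy \eqref{L4}, the matrix $\nabla X_t$ is a positive multiple of a rotation at each junction.

\subsection{Function Spaces and an Extension Operator}

For a network $\Gamma$, let $\Y$ be the space of all $F\in C^0(\T)\cap H^1(\T)$ for which
\[
\|F\|_\Y^2:=\|F\|_{L^\infty}^2+\|\nabla F\|_{L^2}^2+\sup_{0<h<1/2}\frac1{hL(h)}\int_{[\Gamma]_h}|\nabla F|^2dx<\infty.
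\]
This space is an algebra. It is stable under composition with smooth functions and under bi-Lipschitz changes of variables. It contains every continuous $F$ with $|\nabla F|\le Cr^{-1/2}$, because near a junction the circle of radius $r$ meets $[\Gamma]_h$ in a set of length at most $C\min(h,r)$.

For a function $f$ on $\Gamma^*$, write $f_k(r)$ for its restrictions to the three edges near a junction. We use two conditions, imposed at every junction:
\[
(\mathrm C_1)\quad f_1(0)=f_2(0)=f_3(0),\qquad\qquad(\mathrm C_2)\quad(\mathrm C_1)\text{ and }\textstyle\sum_k\sigma_kf_k'(0)=0.
\]
Restrictions of $C^1$ functions satisfy $(\mathrm C_2)$.

\begin{lem}\label{ext}
There is a linear extension operator $\Ext$ from $\Gamma^*$ to $\T$, bounded on $L^q$ for $1<q<\infty$, with the following properties for $m\in\{1,2\}$. On functions satisfying $(\mathrm C_m)$, it is bounded on $C^{m-1}$ and on $W^{m,q}$. If, in addition, $f^{(m-1)}$ is absolutely continuous and $|f^{(m)}|\le g+Kr^{-1/2}$, then
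\[
\|\nabla^{m-1}\Ext f\|_\Y\le C\big(\|f\|_{C^{m-1}}+\|g\|_{L^2}+K\big).
\]
\end{lem}

\begin{proof}
Near a junction, placed at $0$, let $\ell_k$ be the affine functions with $\ell_k(\tau_l)=\delta_{kl}$, and extend $f$ by $\sum_k\ell_k(x/|x|)f_k(|x|)$. This formula reproduces affine functions. Under $(\mathrm C_m)$ we can subtract a polynomial of degree $m-1$ that has the same jet of order $m-1$ as $f$ on all three edges. Hence the $m$th derivatives of the extension are bounded by
\[
C\sum_k\Big(|f_k^{(m)}(r)|+\frac1r\int_0^r|f_k^{(m)}|\Big).
\]
Near the other points of $\Gamma^*$, extend $f$ constantly along the normals. Glue the pieces with smooth cutoff functions whose sum is $1$ near $\Gamma^*$. The claims follow from Hardy's inequality and the bound $C\min(h,r)$ above.
\end{proof}

Let $X^\delta$ be a smooth approximation of $X$ in $C([0,T];C^1)$. By Lemma~\ref{ext}, the map $X^\delta+\Ext((X-X^\delta)|_{\Gamma^*})$ is $C^1$-close to $X$, and it agrees with $X$ on $\Gamma^*$. We replace $X$ by this map. Then
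\begin{equation}\label{X}
X\in C^1([0,T];W^{2,q}(\T)),\qquad B:=\partial_tX\circ X^{-1},\qquad\sup_t\big(\|\nabla X\|_\Y+\|\nabla B\|_\Y\big)<\infty,
\end{equation}
where the two norms refer to $\Gamma^*$ and $\Gamma(t)$, respectively. The field $B$ transports the partition. Thus $B\cdot\bar n_{ij}=V_{ij}$, and $\int\bar\chi_i\Div B=0$ by \eqref{L5}.

\subsection{Estimates for the Stokes System}

In this subsection, equations hold up to a pressure gradient. We begin with an estimate of Meyers type \cite{Me}.

\begin{lem}\label{meyers}
Let $\nu(x,t)\in[\nu_*,\nu^*]$ be measurable and let $G$ be a symmetric matrix field. If $q>2$ is close enough to $2$, the solenoidal solution of $\partial_tz-\Div(2\nu Dz)=\Div G$, $z(0)=0$, satisfies $\|\nabla z\|_{L^q}\le C\|G\|_{L^q}$ on $\T\times(0,T)$. The same holds for the stationary problem on $\T$.
\end{lem}

\begin{proof}
For the constant viscosity $\nu^*$, the map $S\colon G\mapsto2\nu^*Dz$ is bounded on every $L^q$, $1<q<\infty$, and has norm at most $1$ on $L^2$. By interpolation, $\|S\|_{L^q\to L^q}(1-\nu_*/\nu^*)<1$ for $q$ near $2$. Now solve $Y=S(G-(1-\nu/\nu^*)Y)$ for $Y=2\nu^*Dz$ by a Neumann series.
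\end{proof}

The next lemma is where Herring's law enters the fluid equations. Let $\Gamma^\nu(t)$ be the union of the edges across which $\bar\nu$ jumps.

\begin{lem}\label{rellich}
Fix $t$, and let $u\in H^1_\sigma$ solve $-\Div(2\bar\nu Du)=g\in L^2$. Put $M=(\|g\|_{L^2}+\|u\|_{H^1})\|u\|_{H^1}$. Then for all $h>0$ and $y\in\R^2$,
\begin{equation}\label{R}
\int_{[\Gamma^\nu]_h}|Du|^2\le ChM,\qquad\|\nabla u(\cdot+y)-\nabla u\|_{L^2}^2\le C|y|M.
\end{equation}
In particular, $\|u\|_{C^{1/2}}^2+\|\nabla u\|_{L^3}^2\le CM$.
\end{lem}

\begin{proof}
\emph{Step 1: A monotone direction.} At a junction, label the phases so that $\nu_1\le\nu_2\le\nu_3$, and choose a vector $e$ with $e\cdot\bar n_{12}=e\cdot\bar n_{23}=1$. Then \eqref{L4} gives $\sigma_{13}\,e\cdot\bar n_{13}=\sigma_{12}+\sigma_{23}>0$. By a partition of unity we obtain a smooth field $e$ with $e\cdot\bar n\ge1$ on $\Gamma^\nu$, where $\bar n$ points towards the larger viscosity. By compactness, its norms can be taken independent of $t$.

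For $|y|\le\frac12$ and small $h$, put $\Psi_y(x)=x+h(e(x)+y)$. For a.e.\ $x$, the segment from $x$ to $\Psi_y(x)$ avoids the junctions and crosses $\Gamma^\nu$ only in the direction of increasing viscosity. Hence $\bar\nu\circ\Psi_y^{-1}\le\bar\nu$ a.e. Moreover, by transversality, the set $R=\{\bar\nu\circ\Psi_0^{-1}<\bar\nu\}$ has area at least $ch^2$ in every disc of radius $Ch$ centered on $\Gamma^\nu$.

\emph{Step 2: Translation.} The field $u_h=\det(\nabla\Psi_y)(\nabla\Psi_y)^{-1}u\circ\Psi_y$ is solenoidal and satisfies
\[
\|u_h-u\|_{L^2}+\|Du_h-(Du)\circ\Psi_y\|_{L^2}\le Ch\|u\|_{H^1}.
\]
Testing the equation with $u_h-u$ and changing variables, we find
\begin{align*}
\int\bar\nu|D(u_h-u)|^2&=\int\bar\nu|Du_h|^2-\int\bar\nu|Du|^2-\int g\cdot(u_h-u)\\
&\le\int(\bar\nu\circ\Psi_y^{-1}-\bar\nu)|Du|^2+ChM.
\end{align*}
Therefore $\|(Du)\circ\Psi_y-Du\|_{L^2}^2\le ChM$ and $\int_R|Du|^2\le ChM$. Since $\Psi_y=\Psi_0+hy$, subtracting the first of these bounds for $y$ and for $0$ gives the second estimate in \eqref{R}. For $x\in[\Gamma^\nu]_h$, Step 1 yields
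\[
|Du(x)|^2\le\frac C{h^2}\int_{|y|\le Ch}\big(|Du(x+y)-Du(x)|^2+(1_R|Du|^2)(x+y)\big)\,dy.
\]
Integration in $x$ gives the first estimate. For $h$ and $|y|$ bounded below, both estimates are trivial. The last claim follows from the embedding $B^{3/2}_{2,\infty}(\T)\subset C^{1/2}\cap W^{1,3}$.
\end{proof}

\begin{lem}\label{dual}
Let $t\le T$ and $f\in L^2(0,t;L^2)$. The solenoidal solution of $-\partial_s\Phi-\Div(2\bar\nu D\Phi)=f$, $\Phi(t)=0$, satisfies
\[
\|\Phi\|_{L^2(0,t;H^1)}\le C\|f\|_{L^2(0,t;H^{-1})},\qquad\|\partial_s\Phi\|_{L^2(0,t;L^2)}\le C\|f\|_{L^2(0,t;L^2)}.
\]
\end{lem}

\begin{proof}
The first bound is the energy estimate. For the second, consider the Piola transform $J_s\hat\Phi=((\det\nabla X_s)^{-1}\nabla X_s\hat\Phi)\circ X_s^{-1}$. Functions in $W^{1,q}$ are multipliers on $H^1$. So by \eqref{X}, $J_s$ is an isomorphism of $L^2_\sigma$ and of $H^1_\sigma$, and $\partial_sJ_s\colon H^1_\sigma\to L^2$ is bounded. The symmetric form $\int2\bar\nu\,DJ_s\hat\Phi:DJ_s\hat\phi$ is $C^1$ in $s$, because $\bar\nu\circ X_s$ does not depend on $s$. Write $\Phi=J_s\hat\Phi$ and test a Galerkin approximation with $J_s\partial_s\hat\Phi$. Gronwall's lemma then bounds $\hat\Phi$ in $H^1(0,t;L^2)\cap L^\infty(0,t;H^1)$ by $C\|f\|_{L^2(0,t;L^2)}$.
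\end{proof}

We also use the following local estimate, a consequence of the $W^{2,q}$ theory for elliptic transmission problems \cite{ADN}; see also \cite{CDX}. Suppose that $u$ is a solenoidal $H^1$ solution of $-\Div(2\nu Du)=g$ in a disc $B_\varrho(x)$, $\varrho\le1$. Suppose that $\nu$ is constant on either side of a graph with bounded $C^{2,1/2}$ norm, and that $q>2$. Then
\begin{equation}\label{local}
\|\nabla u\|_{L^\infty(B_{\varrho/2}(x))}\le C\big(\varrho^{-1}\operatorname{osc}_{B_\varrho(x)}u+\varrho^{1-2/q}\|g\|_{L^q}\big).
\end{equation}

\section{Construction of the Calibration}\label{sec:cal}

The construction in \cite{FHLS} requires more regularity than Definition~\ref{strong} provides. We therefore calibrate the reference partition once, and then transport and rotate the result.

\begin{thm}\label{cal}
Let a strong solution be given. Its curvatures are bounded, and $\Div(2\bar\nu Dw)$ is bounded in $L^2$ up to a gradient. There are vector fields $\xi_1,\dots,\xi_N\in C([0,T];C^1)$ and a function $\omega$ such that $w$, $\omega$ and $\nabla\xi_i$ are bounded in $\Y$ and
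\begin{equation}\label{rot}
\partial_t\xi_i+(B\cdot\nabla)\xi_i=\omega\,\xi_i^\perp.
\end{equation}
The fields $\xi_{ij}=(\xi_i-\xi_j)/\sigma_{ij}$ satisfy
\begin{equation}\label{short}
|\xi_{ij}|\le1-c\,d_{ij}^2\ \text{ in }\T,\qquad\xi_{ij}=\bar n_{ij}\ \text{ and }\ \Div\xi_{ij}=-\kappa_{ij}\ \text{ on }\Gamma_{ij}(t).
\end{equation}
With $U_{ij}=-\Div\xi_{ij}+(\bar\lambda_i-\bar\lambda_j)/\sigma_{ij}$, the functions
\begin{equation}\label{F}
F^1_{ij}=(B-w)\cdot\xi_{ij}-U_{ij},\qquad F^2_{ij}=\omega+\xi_{ij}\cdot(\nabla B)\xi_{ij}^\perp,\qquad F^3_{ij}=\nabla|\xi_{ij}|^2
\end{equation}
are bounded in $\Y$ and vanish on $\Gamma_{ij}(t)$.
\end{thm}

\begin{proof}
\emph{Step 1: The reference partition.} We construct fields $\xi_i^*\in C^{1,1}$, supported in an arbitrarily small neighborhood of $\Gamma^*$, that satisfy the first two conditions in \eqref{short} for $\Gamma^*$. These conditions are convex. By a partition of unity it suffices to satisfy them near each point. Away from $\Gamma^*$ we take $\xi_i^*=0$.

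Near a point of $\Gamma^*_{12}$ that is not a junction, project the simplex of (A2) orthogonally onto the line through $P_1$ and $P_2$. This gives numbers $b_l$ with $b_1-b_2=\sigma_{12}$ and $|b_k-b_l|<\sigma_{kl}$ for all other pairs. Take $\xi_l^*=b_l(1-s^2)\nabla s$, where $s$ is the signed distance to the edge.

Near a junction of the phases $1,2,3$, placed at $0$, project onto the plane through $P_1,P_2,P_3$. By \eqref{L4} we obtain vectors $b_l\in\R^2$ with $b_i-b_j=\sigma_{ij}n_{ij}^*$ for $i,j\le3$, and $|b_k-b_l|<\sigma_{kl}$ for all other pairs. We add $2$-homogeneous $C^{1,1}$ fields $\eta_1,\eta_2,\eta_3$ such that
\[
(\eta_i-\eta_j)\cdot n^*_{ij}=-d_{ij}^2,\qquad|\eta_i-\eta_j|\le Cd_{ij}^2,
\]
where $d_{ij}$ is now the distance to the ray $\Gamma^*_{ij}$. To find them, consider a closed cone that meets the rays $\Gamma_{23}^*$ and $\Gamma_{31}^*$ only at $0$. There we take $\eta_1=-d_{12}^2n_{12}^*$ and $\eta_2=0$, and solve the two remaining linear equations for $\eta_3$. We glue three such choices with a $0$-homogeneous partition of unity. Then $|b_i+\eta_i-b_j-\eta_j|^2=\sigma_{ij}^2-2\sigma_{ij}d_{ij}^2+O(d_{ij}^4)$, as required.

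\emph{Step 2: Transport and rotation.} On $\Gamma^*$, let $\zeta$ be the unit complex number that turns the tangent of $\Gamma^*$ into the tangent of $\gamma(\cdot,t)$. It belongs to $C^1([0,T];W^{1,q})$. It satisfies $(\mathrm C_1)$, since $\nabla X$ is conformal at the junctions. Put $\hat\zeta=\Ext\zeta$. We choose the support of the $\xi_i^*$ inside a neighborhood of $\Gamma^*$ on which $|\hat\zeta|\ge\frac12$ for all $t$, and define
\[
\xi_i\circ X=\frac{\hat\zeta}{|\hat\zeta|}\,\xi_i^*,\qquad\omega\circ X=\vartheta\operatorname{Im}\frac{\partial_t\hat\zeta}{\hat\zeta}.
\]
Here $\vartheta$ is a cutoff function supported in that neighborhood and equal to $1$ on the support of the $\xi_i^*$. Then \eqref{rot} and the first two conditions in \eqref{short} hold. By Lemma~\ref{ext}, $\xi_i$ is bounded in $W^{1,q}$ and $\omega$ in $\Y$.

\emph{Step 3: Regularity.} Insert \eqref{L3} into \eqref{weakw}. The multipliers drop out because $\Div\phi=0$. Since $\sigma_{ij}(V_{ij}-w\cdot\bar n_{ij})=(B-w)\cdot(\xi_i-\xi_j)$ on $\Gamma_{ij}$, we obtain, up to a gradient,
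\[
-\Div(2\bar\nu Dw)=\sum_i\bar\chi_i\nabla\big((B-w)\cdot\xi_i\big)-\partial_tw-w\cdot\nabla w.
\]
The right-hand side is bounded in $L^q$. By Lemma~\ref{rellich}, $w$ is bounded in $C^{1/2}$. By \eqref{L3}, so are the curvatures. Now \eqref{local}, applied on discs of radius $cr$, gives $|\nabla w|\le Cr^{-1/2}$, and \eqref{L3} gives $|\partial_s\kappa_{ij}|\le Cr^{-1/2}$. In particular $w$ is bounded in $\Y$.

At a junction, multiply \eqref{L3} by $\sigma_{ij}$ and sum cyclically. By \eqref{L4} we get $\sum_k\sigma_k\kappa_k=0$, where the curvatures refer to $\tau_k^\perp$. We have $\zeta_k'=\mathrm i\zeta_k|\gamma_k'|\kappa_k$, and the three numbers $|\gamma_k'(0)|$ agree. Hence $\zeta$ satisfies $(\mathrm C_2)$. Moreover $\zeta\in C([0,T];C^1)$ and $|\zeta''|\le C(|\gamma''|+r^{-1/2})$. Lemma~\ref{ext} and \eqref{X} show that $\xi_i\in C([0,T];C^1)$ and that $\nabla\xi_i$ is bounded in $\Y$.

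\emph{Step 4: The identities on $\Gamma_{ij}$.} The function $|\xi_{ij}|^2$ is maximal on $\Gamma_{ij}$, so $F^3_{ij}=0$ there. Consequently $\Div\xi_{ij}$ equals its tangential part $-\kappa_{ij}$, and $F^1_{ij}=0$ is \eqref{L3}. Finally, $\partial_t\gamma'=(\nabla B)\gamma'$ shows that the tangent $\bar n_{ij}^\perp$ turns with angular velocity $-\bar n_{ij}\cdot(\nabla B)\bar n_{ij}^\perp$. Thus $F^2_{ij}=0$.
\end{proof}

Now let $\chi=(\chi_1,\dots,\chi_N)$ be any partition of $\T$ into sets of finite perimeter. Let $I_{ij}$ be the common reduced boundary of the phases $i$ and $j$, with normal $n_{ij}$ pointing into phase $j$. We put
\[
\mu_\chi=\sum_{i<j}\sigma_{ij}\Ha|_{I_{ij}},\qquad\nu(\chi)=\sum_i\nu_i\chi_i.
\]
In integrals with respect to $\mu_\chi$ we write $n,\xi,U,F^m,d$ for $n_{ij},\xi_{ij},U_{ij},F^m_{ij},d_{ij}$ on $I_{ij}$. For continuous $\phi\in W^{1,1}$, the Gauss--Green formula gives
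\begin{equation}\label{GG}
\sum_i\int\chi_i\Div(\phi\,\xi_i)\,dx=\int\phi\;\xi\cdot n\,d\mu_\chi.
\end{equation}
By \eqref{short},
\begin{equation}\label{coer}
|n-\xi|^2+d^2+\big|n-\xi-(n\cdot\xi^\perp)\xi^\perp\big|\le C(1-\xi\cdot n).
\end{equation}
For the last term, note that $n-\xi-(n\cdot\xi^\perp)\xi^\perp=(1-|\xi|^2)n-(1-\xi\cdot n)\xi$.

The next lemma says that a small excess confines $\chi$ to a thin neighborhood of the strong solution, up to very small islands.

\begin{lem}\label{loc}
For every $K$ there are $h_0,C>0$ with the following property. Let $t\in[0,T]$ and $0<h\le h_0$, and suppose that
\begin{equation}\label{small}
\mu_\chi(\T)\le K,\qquad\|\chi-\bar\chi(t)\|_{L^1}\le h_0,\qquad\int(1-\xi\cdot n)\,d\mu_\chi\le h^2.
\end{equation}
Then there is a set $A$ with $|A|\le Ch^4$ such that, for all $i\ne j$,
\[
\{\chi_j=1\}\subset[\Omega_j]_{Ch}\cup A,\qquad\Ha\big(I_{ij}\setminus[\Gamma_{ij}]_{Ch}\big)\le Ch^2.
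\]
\end{lem}

\begin{proof}
Fix $j$. By \cite[4.2.25]{Fe}, the oriented reduced boundary of $\{\chi_j=1\}$ splits into countably many simple closed Lipschitz curves $J$, whose lengths add up to the perimeter. Let $n$ be its outer normal and put $\alpha=(1-\xi\cdot n)^{1/2}$. By \eqref{coer} and the Lipschitz continuity of $\xi_{jl}$, almost every point $x$ of these curves has a partner $x'\in\partial\Omega_j$, with outer normal $\bar n(x')$ along one of the edges, such that
\begin{equation}\label{partner}
|x-x'|+|n(x)-\bar n(x')|\le C\alpha(x).
\end{equation}
Recall that $\Omega_j$ has edges of bounded curvature and convex corners. Fix a small $\delta>0$ that depends only on the strong solution.

\emph{Short curves.} Let $\Ha(J)\le\delta$. The points of $J$ with $\alpha\le\delta$ have their partners in a disc of radius $C\delta$. In that disc all normals $\bar n$ satisfy $e\cdot\bar n\ge2c$ for some unit vector $e$. Hence $e\cdot n\ge c-C\alpha^2$ on $J$. Since $\int_Jn=0$, it follows that $\Ha(J)\le C\int_J\alpha^2$. So the short curves have total length at most $Ch^2$. The union $A_j$ of the discs that they enclose has area at most $Ch^4$.

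\emph{Long curves.} Cover $\partial\Omega_j$ by finitely many small discs. In each of them, $\Omega_j$ has the form $\{s_a<0\}$ or $\{s_a<0\}\cap\{s_b<0\}$, where $s_a,s_b$ are the $C^{1,1}$ signed distances to the edges, prolonged by straight segments. With smooth cutoff functions $\eta_a$ for these discs, put $\vartheta_a=\eta_as_a^+$. Add a smooth function $\vartheta_0\ge0$ that vanishes near $\overline{\Omega_j}$, in such a way that $\sum_a\vartheta_a$ is comparable to $\dist(\cdot,\Omega_j)$.

The tangential derivative of $s_a$ along the oriented boundary $\partial\Omega_j$ vanishes on its own edge and has a fixed sign on the adjacent one. Also, \eqref{partner} gives $s_a^+\le C\alpha$ and $|\nabla\vartheta_0|\le C\alpha$ on $J$. Hence for each $a$ there is a fixed sign such that $\pm\vartheta_a'\le C\alpha$ along $J$. Because $J$ is closed,
\[
\operatorname{osc}_J\vartheta_a\le C\int_J\alpha\,d\Ha\le Ch.
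\]
If $\Ha(J)>\delta$, then $\alpha\le Ch$ somewhere on $J$. It follows that $J\subset[\Omega_j]_{Ch}$.

\emph{Conclusion.} Subtract from $\chi_j$ the signed indicator functions of the discs enclosed by the short curves. The result is constant on each component of $\{\dist(\cdot,\Omega_j)>Ch\}$. Since $\overline{\Omega_j}$ has positive reach, each such component contains a disc of fixed radius. By \eqref{small}, the constant is $0$. This gives the first claim with $A=\bigcup_jA_j$. The second follows from $[\Omega_i]_{Ch}\cap[\Omega_j]_{Ch}\subset[\Gamma_{ij}]_{C'h}$.
\end{proof}

\begin{cor}\label{cor}
Under the assumptions \eqref{small}, the following estimates hold.
\begin{itemize}
\item[(a)] $\|\chi-\bar\chi\|_{L^1}\le Ch$, and $\int|\chi-\bar\chi||y||\nabla F|\le ChL(h)^{1/2}\|y\|_{H^1}\|F\|_\Y$.
\item[(b)] For $u$ and $M$ as in Lemma~\ref{rellich}, $\int_{\{\nu(\chi)\ne\bar\nu\}}|Du|^2\le ChM$.
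\item[(c)] For continuous $F\in H^1$,
\[
\int_{I_{ij}}F^2d\Ha\le C\Big(\int_{\Gamma_{ij}}F^2d\Ha+h\int_{[\Gamma]_{Ch}}|\nabla F|^2dx+h^2\|F\|_{L^\infty}^2\Big).
\]
In particular, $\int|F^m|^2d\mu_\chi\le Ch^2L(h)$ for $m=1,2,3$.
\end{itemize}
\end{cor}

\begin{proof}
(a) We have $\{\chi\ne\bar\chi\}\subset[\Gamma]_{Ch}\cup A$. On the strip use $\|y\|_{L^2([\Gamma]_{Ch})}\le Ch^{1/2}\|y\|_{H^1}$, and on $A$ use $\|y\|_{L^2(A)}\le Ch\|y\|_{L^4}$.

(b) We have $\{\nu(\chi)\ne\bar\nu\}\subset[\Gamma^\nu]_{Ch}\cup A$. Use \eqref{R} on the strip and the $L^3$ bound on $A$.

(c) By Lemma~\ref{loc} we need only consider $I_{ij}\cap[\Gamma_{ij}]_{Ch}$. Let $\eta$ be a cutoff function for $[\Gamma_{ij}]_{Ch}$ in $[\Gamma_{ij}]_{2Ch}$ with $|\nabla\eta|\le C/h$. Then \eqref{GG} and \eqref{small} give
\[
\int\eta F^2d\mu_\chi\le h^2\|F\|_{L^\infty}^2+C\int_{[\Gamma_{ij}]_{2Ch}}\big(h^{-1}F^2+h|\nabla F|^2\big)dx.
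\]
Conclude with Poincar\'e's inequality on discs of radius comparable to $h$ centered on $\Gamma_{ij}$.
\end{proof}

\section{Proof of Main Result}\label{sec:proof}

\subsection{Preparations}

We first pass to the limit along an arbitrary subsequence, extracting further subsequences without notice. Let $E_0=\frac12\|w(0)\|_{L^2}^2+E(0)$.

\paragraph{Test functions on the state space.}
Choose smooth functions $\phi_l$, equal to $1$ near $a_l$ and supported in small disjoint balls around $a_l$. Then $|\nabla\phi_l|^2\le CW$. For $i\ne j$, let $\varpi_{ij}\le\sqrt{2W}$ be a continuous nonnegative weight. We require that it vanishes on the supports of the $\phi_l$ with $l\ne i,j$, and equals $\sqrt{2W}$ outside slightly larger balls around these wells. Let $\phi_{ij}$ be the $\varpi_{ij}$-geodesic distance from $a_i$, truncated at $\sigma_{ij}$; compare \cite{Ba,LS}.

A path from $a_i$ to $a_j$ that avoids the larger balls has length at least $\sigma_{ij}$. A path that meets the ball around $a_l$ has length at least $\sigma_{il}+\sigma_{lj}-o(1)$ as the balls shrink. By the strict triangle inequality we can therefore arrange that $\phi_{ij}(a_j)=\sigma_{ij}$.

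Mollifying $\phi_{ij}$ and taking a weak-$*$ limit, we find a field $g^\eps_{ij}$ with $|g^\eps_{ij}|\le\varpi_{ij}(c_\eps)$ and $\partial(\phi_{ij}\circ c_\eps)=g_{ij}^\eps\cdot\partial c_\eps$ for every first derivative $\partial$ in space or time. With $g_l^\eps=\nabla\phi_l(c_\eps)$ we have
\begin{equation}\label{g}
g^\eps_{ij}\cdot g^\eps_l=0,\qquad|g^\eps_{ij}|^2+c|g_l^\eps|^2\le2W(c_\eps)\qquad\text{for }l\ne i,j.
\end{equation}

\paragraph{Compactness.}
By \eqref{EI}, $\phi_l(c_\eps)$ is bounded in $L^\infty(0,T;BV)$, and
\[
\partial_t\phi_l(c_\eps)+\Div(\phi_l(c_\eps)v_\eps)=g_l^\eps\cdot\dot c_\eps
\]
is bounded in $L^2(0,T;L^1)$. Hence $\phi_l(c_\eps)\to\chi_l$ in $C([0,T];L^1)$. Since $\int W(c_\eps)\le C\eps$, (A1) shows that $\chi$ is a partition and that $c_\eps\to\sum_l\chi_la_l$ in $C([0,T];L^2)$. We have $\chi(0)=\bar\chi(0)$. Mass conservation and the affine independence of the wells show that each $\int\chi_l$ is constant.

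Define
\[
T_\eps=e_\eps(c_\eps)I-\eps\nabla c_\eps^T\nabla c_\eps,\qquad f_\eps=-\eps\nabla c_\eps^T\dot c_\eps,\qquad\lambda_\eps=\frac1\eps\fint\nabla W(c_\eps)\,dx.
\]
Then $f_\eps$ is bounded in $L^2(0,T;L^1)$, and \eqref{AC} gives
\begin{equation}\label{divT}
\Div T_\eps=f_\eps+\nabla(\lambda_\eps\cdot c_\eps).
\end{equation}
So the right-hand side of \eqref{NS} equals $f_\eps$ up to a gradient. By the Aubin--Lions lemma, $v_\eps\to v$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$.

To bound $\lambda_\eps$ we argue as in \cite{Ch}. For a unit vector $e$, the variance of $e\cdot c_\eps(t)$ is bounded below, uniformly in $e$, $t$ and small $\eps$. Take $e=\lambda_\eps/|\lambda_\eps|$ and test \eqref{divT} with $\nabla\Delta^{-1}$ of a mollification of $e\cdot(c_\eps-\fint c_\eps)$. By compactness in $C([0,T];L^2)$, one fixed mollifier works for all $t$ and all small $\eps$. This gives $|\lambda_\eps|\le C(1+\|f_\eps\|_{L^1})$. Thus $\lambda_\eps\cdot a_l\rightharpoonup\lambda_l$ in $L^2(0,T)$.

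Let $\mu=\mu_t\,dt$ be the weak-$*$ limit of $e_\eps(c_\eps)$. Let $\mathbf T\mu$, $\mathbf f\mu$ and $m_l\mu$ be the limits of $T_\eps$, $f_\eps$ and $g_l^\eps\cdot\dot c_\eps$. They are absolutely continuous by the Cauchy--Schwarz inequality, with $\mathbf T\in L^\infty(\mu)$ and $\mathbf f,m_l\in L^2(\mu)$. Let $k\mu$ be the absolutely continuous part of the limit of $\eps|\dot c_\eps|^2$. With $\nu=\nu(\chi)$ from now on, we obtain $v(0)=w(0)$ and
\begin{gather}
\partial_tv+\Div(v\otimes v-2\nu Dv)+\nabla p=\mathbf f\mu,\qquad\partial_t\chi_l+\Div(\chi_lv)=m_l\mu,\label{lim1}\\
\Div(\mathbf T\mu_t)=\mathbf f\mu_t+\sum_l\lambda_l\nabla\chi_l\qquad\text{for a.e.\ }t,\label{lim2}\\
\tfrac12\|v(t)\|_{L^2}^2+\mu_t(\T)+\int_0^t\Big(\int2\nu|Dv|^2dx+\int k\,d\mu_s\Big)ds\le E_0\qquad\text{for a.e.\ }t.\label{lim3}
\end{gather}
Moreover, $\sum_lm_l=0$, and $\int m_l\,d\mu_t=0$ for a.e.\ $t$. Since $|\nabla\chi_l|\le C\mu_t$, we can write $\mu_\chi=\rho\,\mu_t$.

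\paragraph{The energy defect.}
The measure $(1-\rho)\mu_t$ is the energy that the phase boundaries do not account for. The following lemma shows that it controls every deviation from the sharp interface relations, linearly. Almost every point with $\rho>0$ lies on exactly one $I_{ij}$ with $i<j$. There we write $n=n_{ij}$ and $\tau=n^\perp$. At points with $\rho=0$ we choose $i,j,n$ arbitrarily.

\begin{lem}\label{alg}
We have $\rho\le1$, and there is a function $u$, vanishing where $\rho=0$, such that the following holds at $\mu$-a.e.\ point. Let $U\in\R$, with $U=0$ if $\rho=0$, and put $Q=k-2Uu+U^2$. Then $Q\ge(u-U)^2$ and
\begin{gather}
|\mathbf T-\rho\,\tau\otimes\tau|\le C(1-\rho),\label{a1}\\
|\mathbf f-un|+\sum_l\Big|m_l-\frac{\delta_{li}-\delta_{lj}}{\sigma_{ij}}u\Big|\le C\Big(|U|(1-\rho)+\sqrt{(1-\rho)Q}\Big).\label{a2}
\end{gather}
\end{lem}

\begin{proof}
Where $\rho=0$, the claims follow from the Cauchy--Schwarz inequality. So let $\rho>0$.

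\emph{Step 1: $\mathbf Tn=0$.} Fix $t$. Up to a null set, $I_{ij}$ is covered by countably many curves that are locally of the form $\{s=0\}$ with $s\in C^1$ and $\nabla s\ne0$. Test \eqref{lim2} with $\delta\,\vartheta(s/\delta)\eta$, where $\eta$ is a smooth vector field with small support, $\vartheta\in C_c^\infty(\R)$ and $\vartheta'(0)=1$. The right-hand side of \eqref{lim2} is a finite measure, so $\delta\to0$ gives $\int_{\{s=0\}}\eta\cdot\mathbf T\nabla s\,d\mu_t=0$.

\emph{Step 2: A Gram matrix.} The pairwise scalar products of
\[
\sqrt\eps\,\partial_1c_\eps,\quad\sqrt\eps\,\partial_2c_\eps,\quad\sqrt\eps\,\dot c_\eps,\quad g^\eps_{ij}/\sqrt\eps,\quad g_l^\eps/\sqrt\eps
\]
converge as measures. At a.e.\ point, their densities with respect to $\mu$ form a positive semidefinite matrix. It is the Gram matrix of some vectors $A_1,A_2,Z,G,G_l$ in a Euclidean space. Write $A_n=n_1A_1+n_2A_2$, define $A_\tau$ likewise, and let $\theta$ be the density of the limit of $2W(c_\eps)/\eps$. Then
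\[
\mathbf T=I-(A_a\cdot A_b)_{ab},\quad\mathbf f=-(A_a\cdot Z)_a,\quad m_l=G_l\cdot Z,\quad k=|Z|^2,\quad|A_n|^2+|A_\tau|^2+\theta=2.
\]
Since $\phi_{ij}(c_\eps)\to\sum_l\phi_{ij}(a_l)\chi_l$, we also have
\[
A_n\cdot G=\rho,\qquad A_\tau\cdot G=0,\qquad u:=-G\cdot Z=-\sum_l\phi_{ij}(a_l)m_l.
\]
Step 1 gives $|A_n|=1$, so $|A_\tau|^2+\theta=1$. Hence $\rho^2\le|G|^2\le\theta\le1$. Together with \eqref{g} this yields, for $l\ne i,j$,
\[
|A_\tau|^2+|A_n-G|^2+|G_l|^2+\big|\rho-|G|^2\big|\le C(1-\rho),\qquad G_l\cdot G=0.
\]
Since $\mathbf T=(1-|A_\tau|^2)\tau\otimes\tau$, we obtain \eqref{a1}. From $|G|\le1$ we get $u^2\le k$, hence $Q\ge(u-U)^2$, and we also get $|Z+UG|^2\le Q$. Finally,
\begin{gather*}
\mathbf f\cdot\tau=-A_\tau\cdot(Z+UG),\qquad m_l=G_l\cdot(Z+UG)\quad(l\ne i,j),\\
\mathbf f\cdot n-u=-(A_n-G)\cdot(Z+UG)+U(\rho-|G|^2).
\end{gather*}
The remaining bounds on $m_i$ and $m_j$ follow from $u=-\sigma_{ij}m_j-\sum_{l\ne i,j}\phi_{ij}(a_l)m_l$ and $\sum_lm_l=0$.
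\end{proof}

From now on we take $U=U_{ij}$ from Theorem~\ref{cal} where $\rho>0$.

\subsection{The Comparison Velocity}

Let $z$ be the solenoidal solution, up to a gradient, of
\begin{equation}\label{z}
\partial_tz-\Div(2\nu Dz)=\Div\big(2(\nu-\bar\nu)Dw\big),\qquad z(0)=0,
\end{equation}
and put $\tilde w=w+z$. Then $\partial_t\tilde w-\Div(2\nu D\tilde w)=\partial_tw-\Div(2\bar\nu Dw)$. So $\tilde w$ is driven by the same forces as $w$, but has the viscosity of the weak limit. By Lemma~\ref{meyers}, $z\in L^q(0,T;W^{1,q})$ for some $q>2$. In particular $z(t)$ is continuous for a.e.\ $t$, and
\[
\beta(t):=1+\|z(t)\|_{L^\infty}^2\in L^1(0,T).
\]

\begin{prop}\label{zest}
Let $h\colon[0,t]\to(0,h_0]$ be nondecreasing, and suppose that \eqref{small} holds with $K=E_0$ and $h=h(s)$ for a.e.\ $s\in(0,t)$. Put $H=\int_0^th(s)\,ds$. Then
\begin{gather}
\sup_{s\le t}\|z\|_{L^2}^2+\int_0^t\|z\|_{H^1}^2\,ds\le CH,\label{z1}\\
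\int_0^t\Big(\|z\|_{L^2}^2+\|z\|_{L^4}^4+\int_{\Gamma(s)}|z\cdot\bar n|^2d\Ha\Big)ds\le Ch(t)L(h(t))H.\label{z2}
\end{gather}
\end{prop}

\begin{proof}
By Theorem~\ref{cal} and Corollary~\ref{cor}(b), $\|(\nu-\bar\nu)Dw\|_{L^2}^2\le Ch(s)$. Testing \eqref{z} with $z$ gives \eqref{z1}. In the rest of the proof, $\|\cdot\|$ denotes the norm of $L^2(\T\times(0,t))$. We have just shown that $\|(\nu-\bar\nu)D\tilde w\|^2\le CH$.

The field $z$ has mean zero. Let $z_l$, $l\ge0$, be its Fourier projection onto the modes of length in $[2^l,2^{l+1})$. Let $\Phi$ be the solution from Lemma~\ref{dual} with $f=z_l$. We apply Corollary~\ref{cor}(b) to $\Phi(s)$, with $g=z_l+\partial_s\Phi$, and integrate in time. This gives
\[
\int_0^t\!\!\int_{\{\nu\ne\bar\nu\}}|D\Phi|^2\le Ch(t)\,\|z_l\|\,\|z_l\|_{L^2(0,t;H^{-1})}\le Ch(t)\,2^{-l}\|z_l\|^2.
\]
Rewrite \eqref{z} as $\partial_tz-\Div(2\bar\nu Dz)=\Div(2(\nu-\bar\nu)D\tilde w)$ and test with $\Phi$:
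\[
\|z_l\|^2=-\int_0^t\!\!\int2(\nu-\bar\nu)D\tilde w:D\Phi\le C\big(Hh(t)2^{-l}\big)^{1/2}\|z_l\|.
\]
Together with \eqref{z1} we get $2^l\|z_l\|^2\le CH\min(h(t),2^{-l})$. Summation over $l$ yields
\[
\int_0^t\|z\|_{H^{1/2}}^2\,ds\le Ch(t)L(h(t))H.
\]
Write $z=\nabla^\perp\psi$. Up to its sign, $z\cdot\bar n$ is the tangential derivative of $\psi$. The trace on a $C^2$ curve maps $H^{3/2}$ into $H^1$, so $\|z\cdot\bar n\|_{L^2(\Gamma)}\le C\|z\|_{H^{1/2}}$. Finally, Ladyzhenskaya's inequality and \eqref{z1} give $\int_0^t\|z\|_{L^4}^4\le CH^2\le Ch(t)H$.
\end{proof}

Only the normal component of $z$ is estimated on $\Gamma$. The full trace would cost a second logarithm, which Osgood's lemma would not tolerate.

\subsection{Proof of Theorem \ref{main}}

Put $y=v-\tilde w$, $b=B-\tilde w$ and $\pi_i=\Div\xi_i$. By \eqref{GG}, the relative energy can be written in two ways:
\begin{align*}
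\mathcal E(t)&=\tfrac12\|y\|_{L^2}^2+\mu_t(\T)-\sum_i\int\chi_i\pi_i\,dx\\
&=\tfrac12\|y\|_{L^2}^2+\int(1-\rho)\,d\mu_t+\int(1-\xi\cdot n)\,d\mu_\chi.
\end{align*}
All three terms in the second line are nonnegative.

\medskip\noindent\emph{Step 1: The relative energy inequality.}
We test the first equation in \eqref{lim1} with $\tilde w$, the second with $\pi_l$, and the equation for $\tilde w$ with $y$. This is justified by mollification in space. Indeed, $\tilde w\in L^2(0,T;W^{1,q})\cap H^1(0,T;(H^1_\sigma)')$, the $\pi_l$ are continuous, and by \eqref{rot} both $\nabla\pi_l$ and $\partial_t\pi_l$ are bounded in $L^2$. By \eqref{short}, the right-hand side of \eqref{weakw} equals $-\sum_i\int\bar\chi_i\,\phi\cdot\nabla\pi_i$. Moreover,
\[
\sum_i\int\chi_i(\partial_t\pi_i+\tilde w\cdot\nabla\pi_i)\,dx=\int\big(n\cdot\partial_t\xi+(\tilde w\cdot n)\Div\xi\big)\,d\mu_\chi.
\]
We combine these identities with \eqref{lim3}. The initial terms cancel, and for a.e.\ $t$ we obtain
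\begin{equation}\label{REI}
\mathcal E(t)\le\int_0^t(\mathcal R_1+\mathcal R_2)\,ds.
\end{equation}
Here $\mathcal R_1,\mathcal R_2\in L^1(0,T)$ are given by
\begin{align*}
\mathcal R_1&=\int\Big(-2\nu|Dy|^2-(y\cdot\nabla\tilde w)\cdot y+(\tilde w\otimes\tilde w-w\otimes w):\nabla y-\sum_i(\chi_i-\bar\chi_i)\,y\cdot\nabla\pi_i\Big)dx,\\
\mathcal R_2&=-\int\Big(k+\tilde w\cdot\mathbf f+\sum_l\pi_lm_l\Big)d\mu_t-\int\big(n\cdot\partial_t\xi+(\tilde w\cdot n)\Div\xi\big)\,d\mu_\chi.
\end{align*}
No viscosity mismatch appears, by the choice of $\tilde w$.

For small $\delta>0$, define the continuous nondecreasing function $h\ge\delta$ by
\[
h(t)^2=\delta^2+\max_{0\le t'\le t}\int_0^{t'}(\mathcal R_1+\mathcal R_2)\,ds,
\]
so that $\mathcal E\le h^2$ a.e. Let $h_0$ be as in Lemma~\ref{loc} with $K=E_0$. We may decrease $h_0$ below, and we assume $h_0<1/e$. Let $[0,t_1]\subset[0,T]$ be the largest interval on which $h\le h_0$ and $\|\chi-\bar\chi\|_{L^1}\le h_0$. For a.e.\ $t<t_1$, condition \eqref{small} holds. In Steps 2--4 we fix such a $t$ and write $L=L(h(t))$.

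\medskip\noindent\emph{Step 2: The fluid terms.}
We have $|\int(y\cdot\nabla\tilde w)\cdot y|\le\|\tilde w\|_{L^\infty}\|y\|_{L^2}\|\nabla y\|_{L^2}$ and $|\tilde w\otimes\tilde w-w\otimes w|\le C(|z|+|z|^2)$. For the last term of $\mathcal R_1$ we use Corollary~\ref{cor}(a). Young's inequality then gives
\begin{equation}\label{R1}
\mathcal R_1\le C\big(\beta h^2L+\|z\|_{L^2}^2+\|z\|_{L^4}^4\big).
\end{equation}

\medskip\noindent\emph{Step 3: The first variation and the multipliers.}
Let $\eta\in C^1(\T;\R^2)$. The field $\eta\Div\xi_i+(\nabla\eta)\xi_i-\xi_i\Div\eta-(\nabla\xi_i)\eta$ is continuous and solenoidal, so its flux through the boundary of $\{\chi_i=1\}$ vanishes. Summing over $i$, we find
\[
\int\tau\cdot(\nabla\eta)\tau\,d\mu_\chi=\int\Big((\eta\cdot n)\Div\xi+(1-\xi\cdot n)\Div\eta-n\cdot(\nabla\eta)(n-\xi)-n\cdot(\nabla\xi)\eta\Big)d\mu_\chi.
\]
Put $\Lambda_i=\lambda_i-\bar\lambda_i-\frac1N\sum_l\lambda_l$. We insert the last identity into \eqref{lim2} and use \eqref{a1}. This gives
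\begin{equation}\label{M}
\begin{split}
\int\mathbf f\cdot\eta\,d\mu_t={}&\sum_i\Lambda_i\int\chi_i\Div\eta\,dx+O(\|\nabla\eta\|_{L^\infty}h^2)\\
&+\int\Big(U\,\eta\cdot n+n\cdot(\nabla\eta)(n-\xi)+n\cdot(\nabla\xi)\eta\Big)d\mu_\chi.
\end{split}
\end{equation}

Since $\sum_i\Lambda_i=0$, there is a smooth $\eta$ with $\int\bar\chi_i\Div\eta=\Lambda_i$ for all $i$ and $\|\eta\|_{C^1}\le C|\Lambda|$. For small $h_0$, the first term on the right of \eqref{M} is then at least $|\Lambda|^2/2$. Lemma~\ref{alg} gives
\[
\int|\mathbf f-\rho Un|\,d\mu_t\le Ch^2+C\Big(\int Q\,d\mu_t\Big)^{1/2}.
\]
Also $n\cdot(\nabla\xi)\eta=(n-\xi)\cdot(\nabla\xi)\eta+\frac12\eta\cdot F^3$. With \eqref{coer} and Corollary~\ref{cor}(c) we conclude that
\begin{equation}\label{Lam}
|\Lambda|^2\le Ch^2L+C\int Q\,d\mu_t.
\end{equation}

\medskip\noindent\emph{Step 4: The interface terms.}
Because $\int m_l\,d\mu_t=0$, we may replace $\pi_l$ by $\pi_l-\bar\lambda_l$ in $\mathcal R_2$. Because $\Div\tilde w=0$, we may replace $\Div\xi$ by $-U$. We now write $-\tilde w=b-B$ in the term $-\tilde w\cdot\mathbf f$ and use \eqref{M} with $\eta=B$. Together with \eqref{rot} and $\int\bar\chi_i\Div B=0$, this yields
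\[
\mathcal R_2=S_1+S_2+S_3+O(h^2),
\]
where
\begin{align*}
S_1&=\int\Big(-k+b\cdot\mathbf f+\sum_l(\bar\lambda_l-\pi_l)m_l-\rho\,U\,b\cdot n\Big)d\mu_t,\\
S_2&=-\int\big(n\cdot(\nabla B)(n-\xi)+\omega\,n\cdot\xi^\perp\big)\,d\mu_\chi,\\
S_3&=-\sum_i\Lambda_i\int(\chi_i-\bar\chi_i)\Div B\,dx.
\end{align*}

By \eqref{coer}, the integrand of $S_2$ equals $(n\cdot\xi^\perp)F^2+O(1-\xi\cdot n)$. Since $|n\cdot\xi^\perp|\le|n-\xi|$, Corollary~\ref{cor}(c) gives $|S_2|\le Ch^2L$. By Corollary~\ref{cor}(a) and \eqref{Lam},
\[
|S_3|\le C|\Lambda|h\le\tfrac18\int Q\,d\mu_t+Ch^2L.
\]

In $S_1$ we apply \eqref{a2}. Up to the error in \eqref{a2} multiplied by $C(1+|b|)$, the integrand equals
\[
-k+(b\cdot n)u+Uu-\rho\,U\,b\cdot n=-Q+(b\cdot n-U)(u-U)+(1-\rho)\,U\,b\cdot n.
\]
Since $(u-U)^2\le Q$, Young's inequality yields
\[
S_1\le-\tfrac12\int Q\,d\mu_t+C\int(b\cdot n-U)^2d\mu_\chi+C\beta h^2.
\]
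Now $b\cdot n-U=F^1-z\cdot\xi+b\cdot(n-\xi)$. We apply Corollary~\ref{cor}(c) to $F^1_{ij}$ and to $z\cdot\xi_{ij}$. Collecting the estimates, we arrive at
\begin{equation}\label{R2}
\mathcal R_2\le-\tfrac14\int Q\,d\mu_t+C\Big(\beta h^2L+h\|z\|_{H^1}^2+\int_{\Gamma(t)}|z\cdot\bar n|^2d\Ha\Big).
\end{equation}

\medskip\noindent\emph{Step 5: Osgood's lemma.}
We integrate \eqref{R1} and \eqref{R2} and use Proposition~\ref{zest}. Since $h(s)\le h(t)$ and $L(h(t))\le L(h(s))$ for $s\le t$, we get, for $t\le t_1$,
\begin{equation}\label{final}
\int_0^t\Big(\mathcal R_1+\mathcal R_2+\tfrac14\int Q\,d\mu_s\Big)ds\le Ch(t)\int_0^t\beta\,hL(h)\,ds.
\end{equation}
The right-hand side is nondecreasing in $t$. From the definition of $h$ and from $h\ge\delta$ we deduce
\[
h(t)\le\delta+C\int_0^t\beta\,h\log(1/h)\,ds.
\]
For small $\delta$ it follows that $h\le\delta^\varkappa$ on $[0,t_1]$, where $\varkappa=\exp(-C\|\beta\|_{L^1})$ does not depend on $\delta$. Corollary~\ref{cor}(a) gives $\|\chi-\bar\chi\|_{L^1}\le C\delta^\varkappa$ on the same interval. By continuity, $t_1=T$ for small $\delta$.

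Letting $\delta\to0$, we find $\mathcal E=0$ a.e.\ and $\chi=\bar\chi$. Hence $z=0$, $v=w$ and $\mu_t=\mu_{\bar\chi}$. By \eqref{REI} and \eqref{final} we also have $Q=0$. Therefore $u=U$ and $k=U^2=(V_{ij}-w\cdot\bar n_{ij})^2$ on $\Gamma_{ij}$.

\medskip\noindent\emph{Step 6: Strong convergence.}
The limit does not depend on the subsequence, so $c_\eps\to\bar c$ in $C([0,T];L^2)$ for the whole family. Let $t_\eps\to t$. Then $v_\eps(t_\eps)\rightharpoonup w(t)$ in $L^2$, because $v_\eps$ is equicontinuous with values in a Sobolev space of negative order.

Consider the four terms on the left of \eqref{EI} at time $t_\eps$. The lower limit of each is at least the corresponding term in the integrated form of \eqref{EE}. For $E_\eps$ this is the lower bound of \cite{Ba}, and for $\eps|\dot c_\eps|^2$ it follows from $k=U^2$. By \eqref{data} and \eqref{EE}, the right-hand side of \eqref{EI} converges to the sum of these four lower bounds. So each term converges. This gives $v_\eps(t_\eps)\to w(t)$ in $L^2$ and $E_\eps(c_\eps(t_\eps))\to E(t)$. For $t_\eps=T$ it also gives $Dv_\eps\to Dw$ in $L^2(\T\times(0,T))$. Since $t_\eps$ was arbitrary, Theorem~\ref{main} follows.\qed

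\appendix
\section{Existence of Strong Solutions}

We prove Theorem~\ref{exist} with the help of the following result \cite[Theorems 5.1.1 and 5.2.1]{PS}. Let $Z_1\subset Z_0$ be densely embedded Banach spaces, and let $O$ be open in $Z_\gamma=(Z_0,Z_1)_{1-1/p,p}$. Let $(\mathcal A,\mathcal F)\colon O\to\mathcal L(Z_1,Z_0)\times Z_0$ be smooth, and suppose that every $\mathcal A(u)$ has maximal $L^p$ regularity. Then, for $u_0\in O$, the problem
\begin{equation}\label{QL}
u'+\mathcal A(u)u=\mathcal F(u),\qquad u(0)=u_0,
\end{equation}
has a solution $u\in C([0,T];O)\cap C^\infty((0,T];Z_1)$ for some $T>0$.

By Galilean invariance we may assume that $w_0=\nabla^\perp\psi_0$ with $\psi_0\in H^2$.

\medskip\noindent\emph{Step 1: Parametrization.}
We use a height function with a tangential correction, in the spirit of \cite{DGK}. Let $\hh$ be a scalar function on $\Gamma^*$, which changes sign when the normal $n^*$ of an edge is reversed. Near a junction, take $n_k^*=\tau_k^\perp$ and write
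\[
\hh_k(r)=b(r)\cdot n_k^*+a(r),\qquad k=1,2,3.
\]
This determines $b(r)\in\R^2$ and $a(r)\in\R$. Define $\mathsf U\hh=\hh n^*+\vartheta(r)(b\cdot\tau_k)\tau_k$. Here $\vartheta$ is a cutoff function that equals $1$ near the junction and is supported where the edges are straight. We impose the conditions
\begin{equation}\label{vertex}
\textstyle\sum_k\sigma_k\hh_k(0)=0,\qquad\hh_1'(0)=\hh_2'(0)=\hh_3'(0),
\end{equation}
which mean that $a(0)=0$ and $b'(0)=0$. Near the junction we have $\mathsf U\hh=b+an_k^*$. So $\mathsf U\hh$ satisfies $(\mathrm C_2)$, and $\gamma=\mathrm{id}+\mathsf U\hh$ has the tangents $(1+\mathrm ia'(0))\tau_k$. Hence \eqref{L4} holds automatically.

Put $X=\mathrm{id}+\Ext\mathsf U\hh$, $\psi=\hat\psi\circ X^{-1}$ and $w=\nabla^\perp\psi$. The unknown is $u=(\hh,\hat\psi)$, with $u_0=(0,\psi_0)$. We take $p=16$ and
\[
Z_0=H^{1/4}(\Gamma^*)\times L^2(\T)/\R,\qquad Z_1=\{\hh\in H^{9/4}(\Gamma^*):\eqref{vertex}\}\times H^2(\T)/\R.
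\]
Then $Z_\gamma\subset W^{2,5/2}(\Gamma^*)\times H^{9/5}(\T)/\R$, and \eqref{vertex} persists in $Z_\gamma$. By Lemma~\ref{ext}, $X\in W^{2,5/2}$ is a diffeomorphism for $u$ near $u_0$.

\medskip\noindent\emph{Step 2: The equations.}
Given \eqref{L3}, condition \eqref{L5} is the linear system
\[
\sum_{j\ne i}\int_{\Gamma_{ij}}\Big(\kappa_{ij}+\frac{\bar\lambda_i-\bar\lambda_j}{\sigma_{ij}}\Big)d\Ha=0,\qquad i=1,\dots,N.
\]
Its matrix is the weighted Laplacian of the connected adjacency graph of the phases, and the curvature terms sum to zero. It therefore determines the normalized multipliers as smooth functions of $\hh\in W^{2,5/2}$. Equation \eqref{L3} becomes
\[
(\mathsf U\partial_t\hh)\cdot\bar n=|\gamma'|^{-2}\gamma''\cdot\bar n+(w\circ\gamma)\cdot\bar n+(\bar\lambda_i-\bar\lambda_j)/\sigma_{ij}.
\]
The coefficients lie in $W^{1,5/2}$ and are multipliers on $H^{1/4}$. For small $\hh$, the operator acting on $\partial_t\hh$ is close to the identity. The term $(w\circ\gamma)\cdot\bar n$ equals $\pm\hat\psi'/|\gamma'|$, where $\hat\psi'$ is the derivative along $\Gamma^*$, and lies in $H^{3/10}$. Thus the equation has the form $\partial_t\hh+\mathcal A_{11}(u)\hh=\mathcal F_1(u)$.

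With $\phi=\nabla^\perp\varphi$, equation \eqref{weakw} reads
\[
\int\big(-\partial_t\psi\,\Delta\varphi+(2\bar\nu Dw-w\otimes w):\nabla\nabla^\perp\varphi\big)dx=\sum_{i<j}\int_{\Gamma_{ij}}\sigma_{ij}\kappa_{ij}\,\bar n_{ij}\cdot\nabla^\perp\varphi\,d\Ha,
\]
where $\partial_t\psi=(\partial_t\hat\psi)\circ X^{-1}-B\cdot\nabla\psi$. Take $\varphi=\hat\varphi\circ X^{-1}$ with $\hat\varphi\in H^2$, and change variables. All terms become smooth functions of $X\in W^{2,5/2}$, because $W^{1,5/2}\cdot H^1\subset H^1$ and $\bar\nu\circ X$ is fixed. The form acting on $\partial_t\hat\psi$ is nondegenerate on $L^2/\R\times H^2/\R$. The term $B\cdot\nabla\psi$ lies in $L^2$, since $\partial_t\hh\in H^{1/4}\subset L^4$ and $\nabla\hat\psi\in L^4$. Substituting $\partial_t\hh$ from the first equation, we obtain
\[
\partial_t\hat\psi+\mathcal A_{21}(u)\hh+\mathcal A_{22}(u)\hat\psi=\mathcal F_2(u).
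\]
The system is therefore of the form \eqref{QL}, with smooth $\mathcal A$ and $\mathcal F$.

\medskip\noindent\emph{Step 3: Maximal regularity.}
The operator $\mathcal A(u_0)$ is triangular. Up to a bounded term, $\mathcal A_{11}(u_0)$ is $-\partial_s^2$ with the conditions \eqref{vertex}. This operator is self-adjoint and nonnegative in $L^2(\Gamma^*,\sigma\,ds)$. After adding the identity, its powers $\frac18$ and $\frac98$ have the first factors of $Z_0$ and $Z_1$ as their domains. Under $\psi\mapsto\nabla^\perp\psi$, the operator $\mathcal A_{22}(u_0)$ becomes the Stokes operator $H^1_\sigma\to(H^1_\sigma)'$ of the symmetric coercive form $\int2\bar\nu Dw:D\phi$ on fields of mean zero.

Both operators generate analytic semigroups on Hilbert spaces, so both have maximal $L^p$ regularity. The same then holds for $\mathcal A(u_0)$ and, by perturbation, for $\mathcal A(u)$ with $u$ near $u_0$. We obtain a solution of \eqref{QL}. It attains its data in $Z_\gamma$, hence in $C^1\times L^2$ for the pair $(\gamma,w)$.

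\medskip\noindent\emph{Step 4: Regularity for positive times.}
On $[t_0,T]$ we have $\gamma\in C^1([t_0,T];W^{2,4})$ and $w\circ X\in C^1([t_0,T];H^1)$. At each time, $w$ solves the stationary Stokes system whose right-hand side is the capillary force minus $\partial_tw+w\cdot\nabla w$. Since $\kappa\in L^4$, this right-hand side is bounded in $W^{-1,q}$ for $q>2$ near $2$. Lemma~\ref{meyers} gives $w\in L^\infty(t_0,T;W^{1,q})$. Hence
\[
\partial_tw=(\partial_t(w\circ X))\circ X^{-1}-B\cdot\nabla w\in L^\infty(t_0,T;L^q),
\]
and the solution is strong on $[t_0,T]$. The density statement follows, since every $C^1$ network satisfying \eqref{L4} is a $C^1$ limit of reference networks.\qed

\end{document}
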